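# Strongly regular relations in pseudocyclic association schemes: rigidity and existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikuta and Munemasa proved that if all $d$ relations of a pseudocyclic association scheme are strongly regular with the same eigenvalues, then its eigenmatrix comes from a symmetric design. They suggested that the eigenvalue hypothesis is redundant. We prove that *any two* strongly regular relations of a pseudocyclic scheme have the same eigenvalues. We then show that $d-2$ strongly regular relations already force the design, whereas $d-3$ do not. We also give a construction that lifts any translation scheme on $\mathrm{GF}(Q)$ to every odd power of $Q$. This determines exactly the prime-power orders on which the design can be $\mathrm{PG}(m,q)$, for all $m\ge2$ and all $q$, or one of the eleven Schmidt–White designs.

## 1. Introduction

All association schemes are symmetric; see [BCN] for background. A scheme has $n$ points and $d$ nontrivial relations, with valencies $f_1,\dots,f_d$ and nontrivial multiplicities $\mu_1,\dots,\mu_d$. We write $P$ for the *principal part* of the first eigenmatrix, that is, its lower right $d\times d$ block. The entries of column $j$ of $P$ are the *restricted eigenvalues* of the $j$th relation. That relation is strongly regular exactly when the column takes two values; disjoint unions of cliques are allowed.

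The scheme is *pseudocyclic* if $\mu_1=\dots=\mu_d$. In that case all $\mu_i$ and all $f_j$ equal $f=(n-1)/d$ [BCN, Proposition 2.2.7]. The scheme is *primitive* if all nontrivial relations are connected. It is *amorphic* if every way of merging nontrivial relations gives a scheme.

An incidence matrix of a *symmetric $(d,k,\lambda)$ design* is a $d\times d$ $(0,1)$-matrix $M$ with
$$MJ=JM=kJ,\qquad MM^T=M^TM=NI+\lambda J,$$
where $0<k<d$ and $N=k-\lambda$. These equations give $N(d-1)=k(d-k)$. The design is *trivial* if $k\in\{1,d-1\}$, equivalently if $N=1$. We say that a pseudocyclic scheme *has design* $\mathcal D$ if $P=sJ+uM$ for an incidence matrix $M$ of $\mathcal D$ and real numbers $s$ and $u\neq0$. Since $u$ may be negative, $\mathcal D$ can be replaced by its complement.

### Previous results

**Structure.** The main theorem of Ikuta and Munemasa [IM, Theorem 3.1] says that a scheme has a design if it satisfies three hypotheses:

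1. it is pseudocyclic;
2. all $d$ nontrivial relations are strongly regular;
3. these relations have the same eigenvalues.

They remark that the third hypothesis seems redundant, and they verified this for $d\le4$. I know of no later treatment of the question. There is a related result for general schemes, due to van Dam, Koolen and Xiong. If all relations but one are strongly regular of Latin square or negative Latin square type, then the scheme is amorphic, and "one" cannot be replaced by "two" (see [DKX]).

**Existence.** A scheme with a nontrivial design is a counterexample to A. V. Ivanov's conjecture that a scheme whose relations are all strongly regular is amorphic. The first primitive counterexample to that conjecture is due to van Dam [D].

The basic schemes with a nontrivial design are cyclotomic schemes on a field $\mathrm{GF}(Q)$. The imprimitive *subfield examples* have $Q=q^{m+1}$, $m\geq2$, and the point–hyperplane design $\mathrm{PG}(m,q)$. There are also eleven exceptional examples, listed by Schmidt and White [SW]:

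| $d$ | 11 | 19 | 35 | 37 | 43 | 67 | 107 | 133 | 163 | 323 | 499 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $Q$ | $3^5$ | $5^9$ | $3^{12}$ | $7^9$ | $11^7$ | $17^{33}$ | $3^{53}$ | $5^{18}$ | $41^{81}$ | $3^{144}$ | $5^{249}$ |

In each of these cases the relations of the $d$-class cyclotomic scheme are strongly regular, $Q=p^{\operatorname{ord}_d(p)}$, and $-1$ is not a power of $p$ modulo $d$. We call the resulting designs the *Schmidt–White designs*.

Ikuta and Munemasa found three further examples by computer, on $16^3$, $16^5$ and $8^7$ points. Feng, Wu and Xiang [FWX] constructed twelve infinite families, covering nine values of $d$. Further families of the corresponding strongly regular graphs appear in [GXY, FMX, Mo]. The most general is Momihara's [Mo], which extends ten of the eleven exceptional examples and several subfield examples. All these constructions have $Q^\ell$ points, where *every prime factor of $\ell$ divides $d$*. Momihara points out that the example with $d=11$ cannot be extended in this manner.

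### New results

A pseudocyclic scheme with $d=2$ consists of a conference graph and its complement. We therefore assume $d\ge3$, except in Theorem 3.

**Theorem 1.** *Any two strongly regular relations of a pseudocyclic scheme have the same eigenvalues, and hence the same parameters.*

No assumption is made on the other relations. In particular, Theorem 1 settles the question of Ikuta and Munemasa for all $d$. The next theorem strengthens their main theorem further. It also shows that their first hypothesis can be dropped instead of the third.

**Theorem 2.** *For a scheme with $d\ge3$ classes, the following are equivalent.*

- (a) *The scheme is pseudocyclic, and at least $d-2$ nontrivial relations are strongly regular.*
- (b) *The scheme is pseudocyclic, and at least $d-2$ rows of $P$ take exactly two values.*
- (c) *All nontrivial relations are strongly regular with the same restricted eigenvalues.*
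- (d) *The scheme is pseudocyclic, and $P=sJ+uM$, where $u\ne0$ and $M$ is an incidence matrix of a symmetric $(d,k,\lambda)$ design.*

*In (d), the numbers $s$ and $u$ are integers, and*
$$ds+ku=-1,\qquad n=(k-\lambda)u^2. \tag{1}$$

*The bound $d-2$ is sharp: for every prime $d\equiv5\pmod 6$ there is a pseudocyclic $d$-class scheme with exactly $d-3$ strongly regular relations.*

A *translation scheme* on an abelian group is a scheme whose relations are invariant under translations.

**Theorem 3.** *Suppose a translation scheme on the additive group of $K=\mathrm{GF}(Q)$ has valencies $f_j$, multiplicities $\mu_i$ and principal part $P$. For every $t\ge1$ there is a primitive translation scheme on $K^{2t+1}$, with the same number of classes, such that*
$$f_j'=\frac{Q^{2t+1}-1}{Q-1}f_j,\qquad \mu_i'=\frac{Q^{2t+1}-1}{Q-1}\mu_i,\qquad P'_{ij}=Q^tP_{ij}+\frac{Q^t-1}{Q-1}f_j .$$

This lifting preserves strong regularity of each relation, pseudocyclicity, and the design. It needs no arithmetic hypothesis. For the designs above it produces every possible prime-power order.

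**Theorem 4.**

- (i) *If a pseudocyclic scheme has a nontrivial design and $n$ is a power of a prime $p$, then $k-\lambda$ is a power of $p$, and $n$ is an odd power of $p^{\operatorname{ord}_d(p)}$.*
- (ii) *Let $\mathcal D=\mathrm{PG}(m,q)$, with $m\geq2$ and $q$ any prime power, and put $Q=q^{m+1}$. Alternatively, let $\mathcal D$ be a Schmidt–White design, with $Q$ as in the table. For a prime power $n$, a pseudocyclic scheme on $n$ points with design $\mathcal D$ exists if and only if $n=Q^{2t+1}$ for some $t\ge0$.*
- (iii) *The schemes in (ii) are not amorphic, and they can be taken primitive when $t\ge1$. For fixed $\mathcal D$ and all large $t$, there are at least $2^{2^t}$ pairwise non-isomorphic primitive examples.*

## 2. Rigidity

For a pseudocyclic scheme, the orthogonality relations read
$$PJ=JP=-J,\qquad PP^T=P^TP=nI-fJ,\qquad n=df+1. \tag{2}$$
Lemmas 5–7 hold for any real $d\times d$ matrix $P$ of algebraic integers that satisfies (2), where $d\ge3$ and $f$ is a positive integer. In particular, they also apply to $P^T$.

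Put $B=dP+J$. Then (2) gives
$$BB^T=B^TB=dn\,(dI-J). \tag{3}$$

**Lemma 5.** *Suppose a column of $P$ equals $s\mathbf 1+uy$, where $u\ne0$ and $y$ is a $(0,1)$-vector of weight $k$, with $0<k<d$. Then $s,u\in\mathbb Z$, and*
$$ds+ku=-1,\qquad u^2k(d-k)=n(d-1). \tag{4}$$

*Proof.* The first equation is the column sum. It shows that the corresponding column of $B$ is $u(dy-k\mathbf 1)$. This vector has squared length $u^2dk(d-k)$, so (3) gives the second equation.

It follows that $(1+ds)^2=k^2u^2$ is rational. If $s$ were irrational, it would have an algebraic conjugate $\tilde s$ with $1+d\tilde s=-(1+ds)$. Then $s+\tilde s=-2/d$ would be an algebraic integer, which is false for $d\ge3$. Thus $s$ is rational, and so is $u=-(1+ds)/k$. Both are algebraic integers, hence integers. ∎

**Lemma 6.** *Any two two-valued columns of $P$ take the same two values, with the same frequencies.*

*Proof.* Write the two columns as $s\mathbf 1+uy$ and $s'\mathbf 1+u'y'$. Here $u,u'>0$, and $y,y'$ are $(0,1)$-vectors of weights $k,k'$. Put
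$$\lambda=y\cdot y',\qquad \beta=k-\lambda,\qquad \gamma=k'-\lambda,\qquad E=kk'-d\lambda .$$
The corresponding columns of $B$ have inner product $-duu'E$. By (3),
$$uu'E=n. \tag{5}$$
By Lemma 5, $u$ and $u'$ are positive integers, so $E$ is a positive divisor of $n=df+1$. In particular, $\gcd(E,d)=1$.

Multiplying the second equations of (4) for the two columns, and using (5), gives
$$k(d-k)k'(d-k')=(d-1)^2E^2.$$
Now $k(d-k')=d\beta-E$ and $k'(d-k)=d\gamma-E$. Therefore
$$(d\beta-E)(d\gamma-E)=(d-1)^2E^2, \tag{6}$$
and both factors on the left are positive. The inequality of arithmetic and geometric means gives $d(\beta+\gamma)-2E\ge2(d-1)E$. Thus $\beta+\gamma\ge2E$, with equality only if $\beta=\gamma$. Since $\beta+\gamma$ is the number of positions where $y$ and $y'$ differ, it is at most $d$. Hence
$$0\le\beta+\gamma-2E<d. \tag{7}$$

On the other hand, expanding (6) and dividing by $d$ gives
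$$d(\beta\gamma-E^2)=E(\beta+\gamma-2E).$$
As $\gcd(E,d)=1$, the number $\beta+\gamma-2E$ is divisible by $d$. By (7) it is zero. So $\beta=\gamma$, that is, $k=k'$. Now (4) gives $u=u'$ and $s=s'$. ∎

All nontrivial valencies of a pseudocyclic scheme are equal, so Lemma 6 proves **Theorem 1**.

**Lemma 7.** *If at least $d-2$ columns of $P$ are two-valued, then $P=sJ+uM$, where $u\neq0$ and $M$ is an incidence matrix of a symmetric design.*

*Proof.* There is at least one two-valued column. By Lemma 6, all such columns share the same $s$, $u>0$ and $k$. Put $Z=(P-sJ)/u$ and $N=n/u^2$. From (2) and (4),
$$ZJ=JZ=kJ,\qquad B=u(dZ-kJ),\qquad k^2-N=d(k-N).$$
Substituting into (3) gives
$$ZZ^T=Z^TZ=NI+(k-N)J. \tag{8}$$
So every row of $Z$ has sum $k$ and sum of squares $k$.

Fix $d-2$ columns of $Z$ that are $(0,1)$-vectors, and let $z,z'$ be the other two entries of some row. Then
$$z+z'=z^2+z'^2=c$$
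for some integer $c$. Hence $0\le(z-z')^2=2c-c^2$, so $c\in\{0,1,2\}$. In these three cases $z,z'$ are, up to order, $0,0$ or $0,1$ or $1,1$. Thus $Z$ is a $(0,1)$-matrix. By (8) it is an incidence matrix of a symmetric design. ∎

### The equivalences in Theorem 2

Lemma 7, applied to $P$ and to $P^T$, gives (a)⇒(d) and (b)⇒(d). Clearly (d) implies (a), (b) and (c). Integrality of $s,u$ and the equations (1) follow from Lemma 5 and $k(d-k)=(k-\lambda)(d-1)$.

It remains to prove (c)⇒(a). Let $r>s$ be the common restricted eigenvalues, and let $A_j$ be the adjacency matrices. Then
$$(A_j-rI)(A_j-sI)=\frac{(f_j-r)(f_j-s)}{n}J.$$
Comparing diagonal entries shows that each $f_j$ is a root of
$$x^2-(n+r+s)x-(n-1)rs.$$

Suppose two valencies differ, say $f_1\ne f_2$. Then $f_1+f_2=n+r+s$. If $x\neq y$ are nonadjacent in the first relation, then $e_x-e_y$ is orthogonal to $\mathbf 1$ and has Rayleigh quotient $0$ for $A_1$. Hence $r\ge0$. Also $s\ge-f_3$. Therefore $f_1+f_2+f_3\ge n$, which is impossible.

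So all valencies equal some $f$. Each row of $P$ has sum $-1$, so all rows contain $r$ equally often. The orthogonality relation $n/\mu_i=1+\sum_jP_{ij}^2/f$ now shows that $\mu_i$ does not depend on $i$. ∎

The sharpness assertion is proved in the next section.

## 3. Translation schemes and sharpness

Let $K=\mathrm{GF}(Q)$ have characteristic $p$ and canonical additive character $\psi$. For $\varphi:K^\ell\to\mathbb C$, put
$$\widehat\varphi(a)=\sum_{x}\varphi(x)\psi(a\cdot x).$$
Nontrivial multiplicative characters of $K$ are extended by $\chi(0)=0$, and $g(\chi)=\sum_x\chi(x)\psi(x)$ is the Gauss sum. For nontrivial $\chi$ we use the standard identities [LN, Chapter 5]
$$\widehat\chi=g(\chi)\bar\chi,\qquad g(\chi)g(\bar\chi)=\chi(-1)Q,\qquad g(\chi^p)=g(\chi). \tag{9}$$
The next lemma is also standard; see [BCN, §2.10].

**Lemma 8.** *Let $D_1,\dots,D_d$ be a partition of $K^\ell\setminus\{0\}$ into nonempty sets with $D_j=-D_j$. The relations $x-y\in D_j$, together with equality, form a scheme if and only if there is a partition $D_1^*,\dots,D_d^*$ of $K^\ell\setminus\{0\}$ such that each $\widehat{1_{D_j}}$ is constant on each $D_i^*$. In that case the constant is $P_{ij}$, and $\mu_i=|D_i^*|$.*

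*Proof.* The characters $x\mapsto\psi(a\cdot x)$ are common eigenvectors of the adjacency matrices $A_j$, with eigenvalues $\widehat{1_{D_j}}(a)$. The linearly independent matrices $I,A_1,\dots,A_d$ span an algebra exactly when they have $d+1$ maximal common eigenspaces. Their sum is $J$, so the character with $a=0$ spans one of these eigenspaces by itself. ∎

### Sharpness in Theorem 2

Let $d\equiv5\pmod6$ be prime. By Dirichlet's theorem there is a prime $p\equiv1\pmod3$ that is a primitive root modulo $d$. (The use of a primitive root to make Gauss sums equal is as in van Lint and Schrijver [LS].) Let $K=\mathrm{GF}(p^{d-1})$, with primitive element $\alpha$. Then $3d$ divides $|K^*|$. For $a\in\mathbb Z_3$ and $0\le b<d$, put
$$C_{a,b}=\{\alpha^i:\ i\equiv a \ (\mathrm{mod}\ 3),\ i\equiv b\ (\mathrm{mod}\ d)\}.$$
Since $3d$ is odd, $-1\in C_{0,0}$. Define
$$D_j=C_{j,0}\cup C_{j+1,1}\cup C_{j+2,2}\qquad(j=0,1,2),$$
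$$D_j=C_{0,j}\cup C_{1,j}\cup C_{2,j}\qquad(3\le j<d).$$
These $d$ sets partition $K^*$, have equal size, and satisfy $D_j=-D_j$.

Let $\chi$ and $\theta$ be multiplicative characters of orders $3$ and $d$, and put $\omega=\chi(\alpha)$. For $e=0,1,2$, let $V_e$ be the span of the characters $\chi^e\theta^i$ with $1\le i<d$. For fixed $e$, these characters form one orbit under taking $p$th powers. By (9) they have a common nonzero Gauss sum $g_e$, and
$$\widehat\varphi(x)=g_e\,\varphi(x^{-1})\qquad(\varphi\in V_e,\ x\in K^*). \tag{10}$$

Let $W$ be the space of functions that vanish at $0$, are constant on each $D_j$, and have sum zero. It is spanned by three kinds of function.

- The functions in $W$ that are constant on $D_0\cup D_1\cup D_2$. Their value on $C_{a,b}$ depends only on $b$, and they have sum zero. So they lie in $V_0$.
- The function $w=1_{D_0}+\omega1_{D_1}+\omega^21_{D_2}$. On $C_{a,b}$, the function $w\bar\chi$ equals $\omega^{-b}$ if $b\le2$, and $0$ otherwise. So $w\bar\chi\in V_0$, and $w\in V_1$.
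- The function $\bar w$, which lies in $V_2$.

By (10), the transform of every function in $W$ is constant on each set $D_i^{-1}=\{x^{-1}:x\in D_i\}$. Apply this to $\varphi_j=1_{D_j}-\frac1d1_{K^*}$, for which $\widehat{\varphi_j}=\widehat{1_{D_j}}+\frac1d$ on $K^*$. By Lemma 8, the sets $D_j$ define a scheme with multiplicities $|D_i^{-1}|$. This scheme is therefore pseudocyclic.

For $j\ge3$ we have $\varphi_j\in V_0$. By (10), $\widehat{\varphi_j}$ takes two values on $K^*$, so relation $j$ is strongly regular.

Suppose relation $j$ were strongly regular for some $j\le2$. By Lemma 5, $\widehat{1_{D_j}}$ would be integer-valued. For $c\in\mathrm{GF}(p)^*$, the Galois automorphism $\zeta_p\mapsto\zeta_p^c$ sends $\widehat{1_{D_j}}$ to $\widehat{1_{cD_j}}$. So we would have $cD_j=D_j$ for all such $c$. Take $c=\alpha^h$ with $h=(p^{d-1}-1)/(p-1)$. Then $h\equiv d-1\equiv1\pmod3$ and $h\equiv0\pmod d$. Hence $c$ permutes $D_0,D_1,D_2$ cyclically, a contradiction.

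Thus exactly $d-3$ relations are strongly regular. This completes the proof of **Theorem 2**. ∎

## 4. The lifting theorem

We use the cyclic pattern of tensor factors $I\otimes J$ that Goldberg [G] (for cubes) and Turyn [T] (for odd powers) used for skew Hadamard and conference matrices. Combining it with alternating monomials gives a map that commutes with the Fourier transform on *all* functions of sum zero on $K^*$. This is what makes it apply to an arbitrary translation scheme.

Let $\ell=2t+1$, and index the coordinates of $K^\ell$ by $\mathbb Z_\ell$. Call $S\subseteq\mathbb Z_\ell$ *admissible* if $S\cap(S+1)=\emptyset$. For such $S$, put
$$F(S)=\mathbb Z_\ell\setminus\bigl(S\cup(S+1)\bigr).$$
This set has odd size $2h+1$, where $h=t-|S|$. Define
$$X_S=\{x\in K^\ell:\ x_i=0\text{ for }i\in S,\ \ x_i\ne0\text{ for }i\in F(S)\},$$
$$X_S^*=\{a\in K^\ell:\ a_i=0\text{ for }i\in S+1,\ \ a_i\ne0\text{ for }i\in F(S)\}.$$

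**Lemma 9.** *As $S$ runs over the admissible sets, the sets $X_S$ partition $K^\ell\setminus\{0\}$, and so do the sets $X_S^*$.*

*Proof.* None of these sets contains $0$, since $F(S)\neq\emptyset$. By the definitions, a subset $S$ is admissible and satisfies $x\in X_S$ if and only if, for every $i\in\mathbb Z_\ell$,
$$i\in S\iff(x_i=0\text{ and }i-1\notin S). \tag{11}$$
Given $x\ne0$, choose $j$ with $x_j\ne0$. Condition (11) at $j$ says just that $j\notin S$. The conditions at $j+1,\dots,j+\ell-1$ then decide, one at a time, whether each of these indices belongs to $S$. So exactly one $S$ satisfies (11).

For the sets $X_S^*$, apply the same argument to $S+1$ with the cyclic order reversed. ∎

For each admissible $S$, fix an ordering $i_0,\dots,i_{2h}$ of $F(S)$, and put
$$\pi_S(x)=x_{i_0}x_{i_1}^{-1}x_{i_2}\cdots x_{i_{2h-1}}^{-1}x_{i_{2h}}.$$
Choose arbitrary constants $c_S\in K^*$; the choice $c_S=1$ suffices for Theorem 3. By Lemma 9 we can define $\Phi,\Phi^*:K^\ell\to K$ by $\Phi(0)=\Phi^*(0)=0$ and
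$$\Phi(x)=c_S\,\pi_S(x)\quad(x\in X_S),\qquad \Phi^*(a)=(-1)^{t-|S|}c_S^{-1}\pi_S(a)\quad(a\in X_S^*).$$
Both maps vanish only at $0$, and both commute with multiplication by scalars from $K$. Hence each takes every nonzero value exactly $(Q^\ell-1)/(Q-1)$ times.

**Lemma 10.** *If $\varphi:K\to\mathbb C$ satisfies $\varphi(0)=0$ and $\sum_x\varphi(x)=0$, then*
$$\widehat{\varphi\circ\Phi}=Q^t\,\widehat\varphi\circ\Phi^*.$$

*Proof.* The nontrivial multiplicative characters span the space of such functions, so we may assume that $\varphi=\chi$ is one of them. Put $\chi_e=\chi$ for even $e$, and $\chi_e=\bar\chi$ for odd $e$. Let $\delta$ be the indicator function of $0\in K$. For admissible $S$ and every $x\in K^\ell$,
$$1_{X_S}(x)\,\chi(\Phi(x))=\chi(c_S)\prod_{i\in S}\delta(x_i)\prod_{e=0}^{2h}\chi_e(x_{i_e}).$$
This is a product of functions of single coordinates, with the constant function $1$ in the coordinates of $S+1$. We have $\widehat\delta=1$ and $\widehat1=Q\delta$. By (9), the transform of the product at $a$ is
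$$\chi(c_S)\,Q^{|S|}\,g(\chi)^{h+1}g(\bar\chi)^h\prod_{i\in S+1}\delta(a_i)\prod_{e=0}^{2h}\overline{\chi_e}(a_{i_e}).$$
This vanishes outside $X_S^*$. On $X_S^*$ it equals
$$Q^{|S|+h}\,g(\chi)\,\chi(-1)^h\chi(c_S)\,\bar\chi(\pi_S(a))=Q^tg(\chi)\,\bar\chi(\Phi^*(a))=Q^t\,\widehat\chi(\Phi^*(a)).$$
Now sum over $S$, using Lemma 9 and $\chi(0)=\widehat\chi(0)=0$. ∎

### Proof of Theorem 3

Let $\{D_j\}$ and $\{D_i^*\}$ be the partitions of $K^*$ attached to the given scheme by Lemma 8. Put
$$Y_j=\Phi^{-1}(D_j),\qquad Y_i^*=(\Phi^*)^{-1}(D_i^*).$$
These sets form two partitions of $K^\ell\setminus\{0\}$. They satisfy $Y_j=-Y_j$, $|Y_j|=f_j'$ and $|Y_i^*|=\mu_i'$.

Let $\rho_j=f_j/(Q-1)$, and apply Lemma 10 to $\varphi=1_{D_j}-\rho_j1_{K^*}$. We have $\widehat\varphi=P_{ij}+\rho_j$ on $D_i^*$, and $\varphi\circ\Phi=1_{Y_j}-\rho_j1_{K^\ell\setminus\{0\}}$. So for $a\in Y_i^*$,
$$\widehat{1_{Y_j}}(a)+\rho_j=Q^t(P_{ij}+\rho_j).$$
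By Lemma 8, the sets $Y_j$ define a scheme with the stated parameters.

Finally, $P_{ij}\le f_j$ and $t\geq 1$ give
$$P'_{ij}\le\frac{Q^{t+1}-1}{Q-1}f_j<f_j'.$$
Thus the valency of each nontrivial relation is a simple eigenvalue, and the relation is connected. ∎

## 5. The possible prime-power orders

**Lemma 11.** *Suppose a pseudocyclic scheme has a design, and $n=v^2$ for an integer $v\equiv\pm1\pmod d$. Then the design is trivial.*

*Proof.* Replacing the design by its complement if necessary, assume $k\le d/2$. By (1), $v^2=Nu^2$. Hence $N=w^2$ for a positive integer $w$, and $v=\pm wu$. Multiplying by $k$ and using $ku\equiv-1\pmod d$, we obtain $k\equiv\pm w\pmod d$.

Now $1\le w\le\sqrt k\le\sqrt{d/2}<d/2$. So $0<k+w<d$ and $0\le k-w<d$, which forces $k=w$. Then $k^2=N\le k$, so $k=1$. ∎

### Proof of Theorem 4

**(i)** By (1), $N$ divides $n$, so $N$ is a power of $p$. Since $n\equiv1\pmod d$, we have $n=Q_0^\ell$ for some $\ell$, where $Q_0=p^{\operatorname{ord}_d(p)}$. If $\ell$ were even, Lemma 11 with $v=Q_0^{\ell/2}$ would make the design trivial.

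**(ii)** We first check three facts in each case: a pseudocyclic translation scheme on $\mathrm{GF}(Q)$ has design $\mathcal D$; the design is nontrivial; and $Q=Q_0$, where $p$ is the characteristic of $\mathrm{GF}(Q)$.

For $\mathrm{PG}(m,q)$, let $D_j=x_j\mathrm{GF}(q)^*$ be the cosets of $\mathrm{GF}(q)^*$ in $\mathrm{GF}(Q)^*$. Then $\widehat{1_{D_j}}(a)$ equals $q-1$ if $\operatorname{Tr}_{Q/q}(ax_j)=0$, and $-1$ otherwise. So this cyclotomic scheme has $P=qM-J$, where $M$ is the hyperplane–point incidence matrix. The design is nontrivial because $N=q^{m-1}>1$. Moreover, $Q$ is a power of $Q_0$, and $Q_0>d>q^m$ gives $Q_0^2>q^{2m}\ge Q$. Hence $Q=Q_0$.

For a Schmidt–White design, take the cyclotomic scheme in the table, for which $Q=Q_0$. If its design were trivial, (1) would give $Q=u^2$ with $u\equiv\pm1\pmod d$. But $|u|$ is a power of $p$ with $1<|u|<Q_0$, so $|u|\not\equiv1\pmod d$. Also $|u|\not\equiv-1\pmod d$, since $-1$ is not a power of $p$ modulo $d$. So the design is nontrivial.

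In both cases, Theorem 3 now gives a pseudocyclic scheme on $Q^{2t+1}$ points with principal part
$$P'=Q^tP+\frac{Q^t-1}{d}J. \tag{12}$$
This scheme again has design $\mathcal D$.

Conversely, suppose a scheme of prime-power order $n$ has design $\mathcal D$. By (1), the integer $N>1$ divides both $Q$ and $n$. So $n$ is a power of $p$, and by (i) it is an odd power of $Q$.

**(iii)** In the sum of two columns of $M$, the values $2$, $1$ and $0$ occur
$$\frac{k(k-1)}{d-1},\qquad 2N,\qquad \frac{(d-k)(d-k-1)}{d-1}$$
times, respectively. All three numbers are positive for a nontrivial design. So the union of two relations has three restricted eigenvalues, and cannot be a relation of a two-class scheme. Hence the scheme is not amorphic. Primitivity for $t\ge1$ is part of Theorem 3.

To count examples, we vary the constants $c_S$. Every subset of $\{0,2,\dots,2t-2\}$ is admissible, so there are at least $2^t$ admissible sets. The indicator vector of $F(S)$ lies in $X_S$, and $\Phi$ maps it to $c_S$. We can therefore prescribe which $Y_j$ contains this vector, independently for each $S$. This gives at least $d^{2^t}$ different ordered partitions $(Y_1,\dots,Y_d)$.

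We now bound how many of these partitions give schemes isomorphic to a fixed pseudocyclic scheme $\mathcal X$ on $n=Q^{2t+1}$ points, of valency $f$. The first step is a random base argument, as in Babai [B]. Comparing eigenvalues with the help of (2) gives
$$\sum_{j=1}^dA_j^2=(n-f)I+(f-1)J.$$
So for $x\ne y$, exactly $f-1<n/d$ points stand in the same relation to $x$ as to $y$. Choose $b=\lceil2\log_2n\rceil$ points independently and uniformly at random. Since $\binom n2d^{-b}<1$, with positive probability every pair $x\ne y$ is distinguished by one of them. An automorphism is then determined by the images of these $b$ points. Hence $|\operatorname{Aut}\mathcal X|\le n^b$.

Let $\sigma$ be an isomorphism from a translation scheme on $K^\ell$ to $\mathcal X$. Conjugation by $\sigma$ turns translations into automorphisms of $\mathcal X$. The map $\sigma$ is determined by $\sigma(0)$ and by the conjugates of the translations in a fixed $\mathrm{GF}(p)$-basis of $K^\ell$. This basis has at most $\log_2n$ elements. In turn, $\sigma$ determines the partition up to the order of its parts. So each isomorphism class accounts for at most
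$$d!\,n^{1+b\log_2n}=2^{O(t^3)}$$
of our partitions. Since $d\ge3$, the number of classes is at least $3^{2^t}2^{-O(t^3)}$, which exceeds $2^{2^t}$ for large $t$. ∎

## 6. Examples and remaining questions

For $\mathrm{PG}(3,2)$, formula (12) with $t=1$ and $t=2$ gives the restricted eigenvalues $17,-15$ and $273,-239$. For $\mathrm{PG}(2,2)$ with $t=3$, it gives $585,-439$. These are the parameters of the three computer examples in [IM].

The case $d=11$, which the method of [Mo] does not reach, starts from the valency $22$ and the restricted eigenvalues $4,-5$ on $3^5$ points. Taking $t=1$ gives a primitive $11$-class scheme with the $(11,5,2)$ design. Each of its relations is strongly regular with parameters $(3^{15},\,1304446,\,118405,\,118604)$ and restricted eigenvalues $994,-1193$.

Theorem 4 does not treat orders that are not prime powers. It also does not decide whether other nontrivial designs occur, such as non-Desarguesian projective planes. By (1), any design that occurs satisfies $\gcd(d,k)=1$.
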